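\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Price's law for general Coulomb potentials]{Price's law for massless Dirac fields with general Coulomb potentials}
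\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the late-time decay rate of massless Dirac fields in $(3+1)$ dimensions for potentials with finitely many subcritical Coulomb singularities and any nonzero total charge. The background may be curved, and we assume no symmetry and no condition at zero energy. The rate is determined by the stationary solution closest to the borderline of square integrability. The same proof applies to waves with inverse square singularities. For static metrics it shows that the rates conjectured by Baskin, Gell-Redman and Marzuola hold, with an explicit profile, apart from three obstructions: trapping, zero energy states, and a discrete set of coupling constants.
\end{abstract}

\maketitle

\section{Introduction}

We study the tails of massless Dirac fields and scalar waves in singular potentials that are scale invariant only to leading order. The exactly invariant potentials $Z/r$, $0<|Z|<1/2$, and $\digamma/r^2$, $\digamma>-1/4$, on Minkowski space were treated by Baskin, Gell-Redman and Marzuola \cite[Theorem 1.1]{BGM}. With $\nu=\sqrt{1-Z^2}$ and $\nu=\sqrt{1/4+\digamma}$, respectively, they obtained the rate $t^{-1-2\nu}$ on compact sets, and the rates $t^{-2-\nu}$ and $t^{-3/2-\nu}$ along $r=\gamma t$. Waves decay faster when $2\nu$ is an odd integer. They conjectured \cite[Remark 1.2]{BGM} that the rates for waves survive perturbations of the metric and the potential.

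Our setting is the following. Let $D=-i\nabla$, $r=|x|$ and $0<\delta\le1$. We write $\cO(r^a)$ for a function whose derivatives of each order $j$ are $O(r^{a-j})$. Let $g$ be a smooth Riemannian metric on $\R^3$ with $g^{jk}=\delta^{jk}+\cO(r^{-\delta})$ at infinity. Let $\cP\subset\R^3$ be a finite set of \emph{poles}, and let $r_p$ be the $g$-distance to $p\in\cP$. Potentials are smooth off $\cP$.

The first equation, with a Hamiltonian of order $m=1$, is
\begin{equation}\label{eq:dirac}
i\partial_t\psi=H\psi,\quad \psi(0)=\psi_0,\qquad H=\tfrac12\sum_j(a^jD_j+D_ja^j)+V.
\end{equation}
The $a^j$ are smooth Hermitian $4\times4$ matrices with $a^ja^k+a^ka^j=2g^{jk}$, and $a^j=\alpha^j+\cO(r^{-\delta})$, where $\alpha^j$ are the usual Dirac matrices. The matrix $V$ is Hermitian, and
\[
V=\frac{Z_p}{r_p}+\cO(r_p^0)\ \text{ near }p,\quad |Z_p|<1;\qquad
V=\frac Zr+\cO(r^{-1-\delta})\ \text{ at infinity},\quad Z\in\R .
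\]
The basic example is $\alpha\cdot D+\sum_pZ_p/|x-p|$, with $Z=\sum Z_p$. Magnetic potentials and extended charges are also allowed.

The second equation, with $m=2$, is
\begin{equation}\label{eq:wave}
\partial_t^2u+Hu=0,\quad (u,\partial_tu)(0)=(u_0,u_1),\qquad H=\sum_{j,k} D_jg^{jk}D_k+V,
\end{equation}
where $V$ is real and, for some $\digamma_p,\digamma>-1/4$,
\[
V=\frac{\digamma_p}{r_p^2}+\cO(r_p^{-1})\ \text{ near }p,\qquad
V=\frac{\digamma}{r^2}+\cO(r^{-2-\delta})\ \text{ at infinity}.
\]
A wave equation with such a potential on a static spacetime $N^2(-dt^2+g)$, $N=1+\cO(r^{-\delta})$, takes this form after multiplication by $N^2$ and conjugation by a positive function.

In both cases $H$ is self-adjoint on
\[
\cD=\{v\in L^2:\ Hv\in L^2(\R^3\setminus\cP),\ r_p^{-m/2}v\in L^2\text{ near each }p\}.
\]
This is the distinguished, respectively Friedrichs, extension. Data are taken in the space $\mathcal C\supset C_c^\infty(\R^3\setminus\cP)$ of compactly supported elements of $\bigcap_j\operatorname{Dom}H^j$. Put $I=\R\setminus\{0\}$ if $m=1$ and $I=(0,\infty)$ if $m=2$. There are no eigenvalues in $I$. We study $\psi_c=P_c\psi$ and $u_c=P_cu$, where $P_c=\one_I(H)$ removes finitely many bound states. On the range of $P_c$ we define the frequency operator $\Omega=H^{1/m}$.

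Some condition on trapping is needed. We use the following one:
\begin{equation}\tag{N}\label{N}
\begin{gathered}
\text{for all $R,\eta>0$ there is $M$ such that}\\
\big\|\one_{B_R}\one(|\Omega-\lambda|\le|\lambda|^{-M})\big\|\le\eta\quad\text{for }|\lambda|\ge M.
\end{gathered}
\end{equation}
It holds whenever $g$ is nontrapping and the geodesic segments with both endpoints in $\cP$ cover a set of measure zero (Proposition~\ref{prop:high}). In particular, \emph{it always holds when $g$ is Euclidean}. It is also necessary for local decay at any power rate (Section~\ref{sec:obstr}).

A \emph{stationary state} is a solution of $H\phi=0$ that lies locally in $\cD$ and grows at most polynomially. For integers $k\ge1$ let
\[
\nu_k=\sqrt{k^2-Z^2}\quad(m=1),\qquad \nu_k=\sqrt{(k-\tfrac12)^2+\digamma}\quad(m=2),\qquad \nu=\nu_1.
\]
Unless it decays rapidly, a stationary state has size $r^{a-3/2}$ at infinity, possibly times $\log r$, where $a$ belongs to $\Sigma=\{m/2\pm\Re\nu_k\}$. We call $a$ its \emph{order}. Order zero is the borderline of square integrability. Define
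\[
\sigma=\min\{|a|:\ a\text{ is the order of a stationary state}\}.
\]
We always have $\sigma\le m/2+\Re\nu$. When $\nu>0$, we say that the threshold is \emph{regular} if no state has order $m/2-\nu_k$ with $\nu_k\le\nu+m$. In that case $\sigma=m/2+\nu$, and the states of this order that are orthogonal to $\ker_{L^2}H$ have a basis $\phi_j\sim r^{\sigma-3/2}Y_j(x/r)$ with $Y_j$ orthonormal in $L^2(\mathbb S^2)$. There are four of them if $m=1$ and one if $m=2$. We then put $\Pi f=\sum_j\ip{f,\phi_j}\phi_j$.

\begin{theorem}\label{thm:main}
Assume \eqref{N}, and fix $0<\gamma<1$ and a neighborhood of $\cP$. The following estimates hold as $t\to\infty$, uniformly for $x$ outside that neighborhood with $|x|\le\gamma t$.
\begin{enumerate}[(i)]
\item For every $Z\in\R$ and every $\digamma>-1/4$,
\[
|\psi_c(t,x)|\lesssim t^{-2\sigma}\ip{x}^{\sigma-3/2},\qquad |u_c(t,x)|\lesssim t^{1-2\sigma}\ip{x}^{\sigma-3/2}.
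\]
If $\sigma=0$, both bounds carry an additional factor $1/\log t$.
\item If $\nu>0$ and the threshold is regular, then for some $\eps>0$
\begin{align*}
\psi_c(t,x)&=C_\nu\Big(\frac{t-r}{t+r}\Big)^{iZ}\frac{t+\alpha\cdot x}{(t^2-r^2)^{1+\nu}}\,\Pi\psi_0(x)+O\big(t^{-1-2\nu-\eps}\ip x^{\nu-1}\big),\\
u_c(t,x)&=\frac{c_\nu}{(t^2-r^2)^{1/2+\nu}}\,\Pi u_1(x)+O\big(t^{-1-2\nu-\eps}\ip x^{\nu-1/2}\big),
\end{align*}
where
\begin{equation}\label{eq:const}
C_\mu=\frac{2^{1+2\mu}\,\Gamma(1+\mu+iZ)}{\Gamma(1+2\mu)\Gamma(iZ-\mu)},\qquad
c_\mu=\frac{\sqrt\pi}{\Gamma(1+\mu)\Gamma(\frac12-\mu)}.
\end{equation}
\item The bounds in (i) are sharp for \eqref{eq:dirac} if $Z\ne0,\pm1$, and for \eqref{eq:wave} if $\sigma\notin\frac12+\mathbb Z$. That is, for data outside a proper subspace of $C_c^\infty(\R^3\setminus\cP)$, they cannot be improved to $o(\cdot)$ on compact sets, nor on $|x|=\gamma t$ for small $\gamma$. If $Z=\pm1$, the sharp rate on compact sets is $t^{-1}$ when some stationary state has size exactly $r^{-1}$, and $t^{-1}(\log t)^{-2}$ otherwise.
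\end{enumerate}
\end{theorem}

For the Dirac equation this determines the generic rate on compact sets for every $Z\neq0$. Call a state \emph{exceptional} if it has size exactly $r^{-1-\nu_k}$ with $0\le\nu_k<1$. At most one $k$ qualifies, and the rates are
\[
\begin{array}{c|ccc}
&0<|Z|<1&|Z|=1&|Z|>1\\ \hline
\text{no exceptional state}&t^{-1-2\sqrt{1-Z^2}}&t^{-1}(\log t)^{-2}&t^{-1}\\
\text{an exceptional state}&t^{-|1-2\nu|}&t^{-1}&t^{-|1-2\nu_k|}
\end{array}
\]
with $t^0$ read as $1/\log t$. The leading terms in all these cases are given in \eqref{eq:local} and \eqref{eq:log}.

Thus the exponent of \cite{BGM} depends on the total charge and not on the strengths of the singularities. For instance, point charges in flat space with $\sum|Z_p|<1/2$ have a regular threshold by Hardy's inequality, so (ii) applies wherever they are placed. Two charges $3/4$, wherever they are placed, produce a tail equal to $t^{-1}$ times a periodic function of $\log t$. For \eqref{eq:wave}, the threshold is regular whenever $V\ge0$.

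\begin{remark}
Part (ii) proves the conjecture of \cite{BGM} for \eqref{eq:wave} when \eqref{N} holds, the threshold is regular, and $\sqrt{1+4\digamma}$ is not an odd integer. Section~\ref{sec:obstr} shows that none of these conditions can be omitted. We do not treat stationary metrics that are not static, or the region near null infinity. Nor do we identify the next term when the leading coefficient vanishes.
\end{remark}

For Price's law with rapidly decaying potentials see Tataru \cite{Tataru} and Hintz \cite{HPrice}. The theorem of \cite{BGM} builds on the radiation field expansion of \cite{BBG}. Gajic \cite{Gajic} found the tails for inverse square potentials on Schwarzschild, and Gajic--Van de Moortel \cite{GV} those of scale invariant wave equations. Oscillating tails for charged scalar fields on Reissner--Nordstr\"om, without smallness of the charge, appear in \cite{Gajic2}. Decay with several Coulomb singularities is proposed as a goal by Baskin--Wunsch \cite{BW}.

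The closest general result is due to Hintz \cite{H1}. It gives asymptotic profiles for smooth stationary systems with scaling critical terms, under spectral and nondegeneracy assumptions. It overlaps with (ii) when $\cP=\emptyset$, allows more general metrics, and reaches null infinity, but it excludes singularities and zero energy resonances. Its sequel \cite{H2} admits trapping and zero energy bound states on asymptotically Kerr spacetimes. For Schr\"odinger operators, threshold expansions with critically decaying potentials and zero energy states are due to Wang \cite{Wang} and Guillarmou--Hassell \cite{GH}; see Skibsted--Wang \cite{SW} for the oscillatory regime. Log-periodicity in supercritical Coulomb fields is familiar in physics \cite{Nishida}.

Several of our tools are borrowed. The conjugate operator, and the reduction of the low frequency Mourre estimate to a non-concentration property, come from Bouclet--Burq \cite{BB}. They verified that property when there is no potential. We show that it needs no hypothesis at zero energy. The propagation argument is that of Hunziker--Sigal--Soffer \cite{HSS}. At high frequency we adapt Duyckaerts' defect measure argument for multipolar inverse square potentials \cite{Duy}.

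Section~\ref{sec:stat} describes the stationary states and the model operator that they select. Section~\ref{sec:prop} shows that each frequency leaves the region $|x|\le\gamma t$. Section~\ref{sec:proof} computes the size of the low frequency pieces and proves the theorem. The appendices contain the model calculation and the absence of embedded eigenvalues.

\section{Stationary states and the model at infinity}\label{sec:stat}

After a dilation, $\cP$ and the supports of the data lie in $B_{1/2}$. Fix a radial $\theta\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and put
\[
\theta_R=\theta(\cdot/R),\qquad U_Rv=R^{3/2}v(R\,\cdot),\qquad H_R=R^mU_RHU_R^{-1},\qquad \|v\|_s=\|\ip x^{-s}v\|_{L^2}.
\]
The exponent $\eps>0$ may decrease from line to line, and it absorbs logarithms in error terms. We write $|\phi|$ for a fixed norm on any finite dimensional space of solutions. If $m=1$, then $-H$ is unitarily equivalent to an operator of the same class, so estimates need only be proved at positive frequencies.

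Let $H_\infty$ be $\alpha\cdot D+Z/r$ or $-\Delta+\digamma/r^2$. Separation of variables splits it into \emph{channels} $k\ge1$, each consisting of finitely many copies of one radial operator. For $a\in\Sigma$, let $\cE_a$ be the span of the solutions $r^{\mu+(m-3)/2}Y(x/r)$ of $H_\infty e=0$ with $\mu=\pm\nu_k$ and $m/2+\Re\mu=a$. If $\nu_k=0$ we include the solutions with a logarithm. The Wronskian
\[
\mathsf w(e,e')=\ip{[H_\infty,\theta_R]e,e'}
\]
is independent of $R$ and pairs $\cE_a$ nondegenerately with $\cE_{m-a}$.

Let $H_b^m=\{v: r^{|\beta|}\partial^\beta v\in L^2(\R^3\setminus0),\ |\beta|\le m\}$. We use a standard consequence of the Mellin transform \cite{LM,Melrose}: the map
\begin{equation}\label{eq:mellin}
H_\infty:r^sH_b^m\to r^{s-m}L^2\quad\text{is an isomorphism for }s\notin\Sigma,
\end{equation}
and the preimages of one function for two such weights $s'<s$ differ by an element of $\bigoplus_{s'<a<s}\cE_a$.

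\begin{lemma}\label{lem:sa}
$H$ is self-adjoint on $\cD$, and $\cD$ embeds compactly in $L^2_{\rm loc}$. For $v\in\cD$ supported near $p\in\cP$,
\begin{equation}\label{eq:hardy}
\|r_p^{-m/2}v\|\lesssim\|r_p^{m/2}Hv\|.
\end{equation}
\end{lemma}

\begin{proof}
Away from $\cP$ the operator is uniformly elliptic, so we work near $p$, in linear coordinates centered at $p$ in which $g(p)$ is Euclidean. There
\[
H=H^p+\sum_{|\beta|\le m}\cO(r^{1-m+|\beta|})\partial^\beta,
\]
where $H^p$ has the form of $H_\infty$ with constant $Z_p$ or $\digamma_p$. The weight $s=m/2$ is allowed in \eqref{eq:mellin} for $H^p$. Hence $\tilde H=H^p+\theta_\eta(H-H^p)\theta_\eta$ is a symmetric isomorphism $r^{m/2}H_b^m\to r^{-m/2}L^2$ for small $\eta$. Elements of $\cD$ supported near $p$ lie in $r^{m/2}H_b^m$, by elliptic estimates on dyadic annuli. This gives \eqref{eq:hardy}, compactness and symmetry.

Let $w\in\operatorname{Dom}H^*$ be supported near $p$, and let $f\in C_c^\infty(\R^3\setminus0)$. A cutoff of $\tilde H^{-1}f$ lies in $\cD$, so $\ip{f,w}=\ip{\tilde H^{-1}f,H^*w}=\ip{f,\tilde H^{-1}H^*w}$. Thus $w\in r^{m/2}H^m_b$, and $w\in\cD$.
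\end{proof}

Let $\cD_s$ consist of the $v$ locally in $\cD$ with $\|v\|_s+\|Hv\|_{s-m}<\infty$, and let $\cN_s$ be the kernel of $H$ on $\cD_s$.

\begin{lemma}\label{lem:stat}
\begin{enumerate}[(a)]
\item If $s\notin\Sigma$, then $\dim\cN_s<\infty$ and $H\cD_s=\{f:\|f\|_{s-m}<\infty,\ f\perp\cN_{m-s}\}$. Every $v\in\cD_s$ satisfies $\|v-\phi\|_s\lesssim\|Hv\|_{s-m}$ for some $\phi\in\cN_s$.
\item A stationary state either decays rapidly or has the form $\phi=\phi^\infty+\cO(r^{a-3/2-\eps})$ with $0\ne\phi^\infty\in\cE_a$. Let $L_a\subset\cE_a$ be the space of these leading terms, together with $0$.
\item $L_a$ is the $\mathsf w$-annihilator of $L_{m-a}$.
\item For $e\in L_a$ put $[e]_R=R^{3/2-a}\|e(R\,\cdot)\|_{L^2(\mathbb S^2)}$. Then $[e]_\rho\lesssim[e]_R$ for $1\le\rho\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying \eqref{eq:mellin} to $(1-\theta_R)v$ with $R$ large gives $\|v\|_s\lesssim\|Hv\|_{s-m}+\|v\|_{L^2(B_{3R})}$. The last term is compact, so the kernel is finite dimensional and the range is closed. By self-adjointness, the annihilator of the range is $\cN_{m-s}$.

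(b) If $w=(1-\theta)\phi\in r^sH_b^m$, then $H_\infty w\in r^{s-m-\delta}L^2$. By \eqref{eq:mellin} we can lower $s$ by at least $\delta/2$ at the cost of terms in the spaces $\cE_a$. Repeat until a nonzero term appears, and use elliptic regularity.

(c) If $\phi,\phi'$ have orders $a,m-a$, then $0=\ip{H\theta_R\phi,\phi'}\to\mathsf w(\phi^\infty,\phi'^\infty)$. Conversely, let $e\in\cE_a$ annihilate $L_{m-a}$, and put $f=H(1-\theta)e$. Then $\|f\|_{a-\eps-m}<\infty$, and
\[
\ip{f,\phi'}=\lim_{R\to\infty}\ip{e,[H,\theta_R]\phi'}=0\qquad(\phi'\in\cN_{m-a+\eps}).
\]
By (a), $f=Hv$ with $v\in\cD_{a-\eps}$. The state $(1-\theta)e-v$ has leading term $e$.

(d) Without logarithms, $[e]_R\simeq|e|$. If $\nu_k=0$, the radial solutions in channel $k$ are $e_0=r^{-1}c$ and $e_1=r^{-1}(c\log r+c')$, with $c,c'$ independent. Write $e=e_0\xi_0+e_1\xi_1+e'$, where $\xi_0,\xi_1$ lie in the multiplicity space and $e'$ in other channels. Then
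\[
[e]_R\simeq|e'|+|\xi_1|+|\xi_0+\xi_1\log R|.
\]
The right side is convex in $\log R$, so it suffices to take $\rho=1$. If the claim failed, a sequence of unit vectors in $L_a$ would converge to some $e_0\xi\in L_a$, $\xi\ne0$, with $\xi_{1,n}\log R_n\to-\xi$. But here $a=m-a$, so (c) gives $\xi_{1,n}\perp\xi$, a contradiction.
\end{proof}

Part (c) gives the facts about $\sigma$ and the $\phi_j$ stated in the introduction. Fix $\sigma'\in(\sigma,\sigma+1)$ such that $\pm(\sigma,\sigma']$ misses $\Sigma$, and put
\[
\cV=\{\phi\in\cN_{\sigma'}:\phi\perp\cN_{-\sigma'}\}.
\]
Its nonzero elements have order $\pm\sigma$.

For the rest of this section let $\sigma>0$, and put $\cV_-=\cV\cap L^2$. The spaces $\cE_\sigma$ and $\cE_{-\sigma}$ lie in different channels, so they are orthogonal on every sphere. Hence $\ip{\theta_R\phi,\phi_-}$ converges, with error $O(R^{-\eps})$, for $\phi\in\cV$ and $\phi_-\in\cV_-$. Let $\cV_+$ be the subspace on which all these limits vanish. Then $\cV=\cV_+\oplus\cV_-$, and $\phi\mapsto\phi^\infty$ identifies $\cV_+$ with $L_\sigma$.

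The stationary states select a boundary condition for $H_\infty$ at the origin. Put $\cL_a=L_a$ for $0<a\le m$ and $\cL_a=\cE_a$ for $a>m$, and let $\cL=\bigoplus_{a>0}\cL_a$. Note that $L_m=\cE_m$, because $L_0=0$. The channels with $\Re\nu_k\ge m/2$ are in the limit point case at $0$. In the remaining ones $\cL$ is Lagrangian, by (c). So there is a self-adjoint realization $H_\cL$ of $H_\infty$ whose domain contains $\theta\cL$. For $e\in\cE_a$, $a>0$, let $\Phi_Ee$ be the Frobenius solution of $(H_\infty-E)w=0$ that begins with $e$ and proceeds in powers of $Er^m$.

\begin{lemma}\label{lem:model}
There is an inner product $(\cdot,\cdot)$ on $\cL$, making the $\cL_a$ orthogonal and equal to that of $L^2(\mathbb S^2)$ on $\cL_a$ for $a\neq m/2$, and there are positive operators $\varrho(E)$ preserving each $\cL_a$, such that
\begin{equation}\label{eq:spec}
\chi(H_\cL)b=\int\chi(E)\Phi_E\varrho(E)\Phi_E^*b\,dE,\qquad (\Phi_E^*b,e)=\ip{b,\Phi_Ee}.
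\end{equation}
Here $\chi\in C_c^\infty(I)$, and $b$ has compact support and lies in finitely many channels. The corresponding Plancherel formula holds. On $\cL_a$,
\[
|(E\partial_E)^n\varrho(E)|\lesssim|E|^{2a/m-1}\ip{\log|E|}^{C_n}.
\]
Each radial component of $\Phi_Ee$ is a sum of terms $r^{\mu+(m-3)/2}(\log r)^j\hat w(rE^{1/m})$, $j\le1$, where $w$ is a distribution supported in $[-1,1]$.
\end{lemma}

This is proved in Appendix~\ref{app:model}.

\section{Non-concentration and minimal velocity}\label{sec:prop}

\begin{proposition}\label{prop:high}
Suppose that every geodesic of $g$ tends to infinity in both directions, and that the union $\mathcal G$ of the geodesic segments with both endpoints in $\cP$ has measure zero. Then \eqref{N} holds.
\end{proposition}

\begin{proof}
Let $h\to0$ along a sequence, and let $v=v_h$ be unit vectors with spectral support in $|\Omega-h^{-1}|\le h$. It suffices to show that a subsequence tends to $0$ in $L^2_{\rm loc}$. We have $\|(h^mH)^j(h^mH-1)v\|=o(h)$ for all $j$. Elliptic estimates on balls of radius comparable to $h$ give
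\begin{equation}\label{eq:ell}
\|(hD)^\beta v\|_{L^2(K)}\lesssim\|v\|_{L^2(K')}+o(h)
\end{equation}
if $K$ has $g$-distance at least $h$ from $\cP$ and $K'$ is its $h/2$-neighborhood.

\emph{Step 1: away from the poles.} Put $v'=v\prod_p(1-\theta(r_p/h))$ and $f'=(h^mH-1)v'$. Let $\mathsf m$ be the trace of a semiclassical defect measure of $v'$ \cite[Chapter 5]{Zworski}. It is finite, and by \eqref{eq:ell} no mass escapes to $|\xi|=\infty$. Off $\cP$, the matrix valued measure is carried by $|\xi|_g=1$ and by the eigenspace where the principal symbol of $H$ equals $1$. Let $B$ be a scalar semiclassical differential operator with compactly supported coefficients and principal symbol $b$. Then
\begin{equation}\label{eq:comm}
h^{m-1}\ip{i[H,B]v',v'}=ih^{-1}\big(\ip{Bv',f'}-\ip{f',B^*v'}\big).
\end{equation}
If $B$ is supported away from $\cP$, this gives in the limit
\begin{equation}\label{eq:inv}
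\int\{|\xi|_g,b\}\,d\mathsf m=0 .
\end{equation}
Polynomials in $\xi$ are dense in $C^1$ on compact sets, so $\mathsf m$ is invariant under the geodesic flow off $\cP$.

If a half-geodesic misses $\cP$, so do those starting in a small neighborhood of its initial covector, since $r^2$ is convex along geodesics for large $r$. The images of that neighborhood have equal measure and tend to infinity, so their measure is zero. Thus, off $\cP$, the densities $|v|^2+|h\nabla v|^2$ concentrate on the null set $\mathcal G$. By Cauchy--Schwarz,
\begin{equation}\label{eq:L1}
v,\ h\nabla v\to0\quad\text{in }L^1_{\rm loc}(\R^3\setminus\cP).
\end{equation}

\emph{Step 2: near a pole.} Write $r=r_p$. We claim that, for small $\rho\ge h$ and each fixed $L$,
\begin{equation}\label{eq:pole}
\int_{r<\rho}|v|^2\lesssim\rho,\qquad\int_{r<Lh}|v|^2=o(h).
\end{equation}
Put $Z_p=0$ if $m=2$. If $m=1$, apply $hH+1-2hZ_p/r$ to $(hH-1)v$. In both cases we find, for $r\ge h$,
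\[
(-h^2\Delta_g-1+2hZ_p/r)v=O(h^2)|\nabla v|+O(h^2r^{-2})|v|+o_{L^2}(h).
\]
In polar coordinates $g=dr^2+r^2g_r$, where $g_r$ is the round metric plus $\cO(r^2)$. Let $\mathsf L_r$ be the operator on $L^2(\mathbb S^2)$ with quadratic form $\int|dU|^2_{g_r}$. For $U=rv$, with norms on $\mathbb S^2$, put
\[
e=\|hU'\|^2+\|U\|^2,\qquad q=h^2r^{-2}\ip{\mathsf L_rU,U}.
\]
The equation becomes
\[
\big\|h^2U''-h^2r^{-2}\mathsf L_rU+(1-2hZ_p/r)U\big\|\le Ch(1+hr^{-2})(e+q)^{1/2}+h\,\mathsf f(r),
\]
with $\int\mathsf f^2dr\to0$. As in Kato's method \cite{Kato}, consider $\mathsf E=\|hU'\|^2+(1-2hZ_p/r)\|U\|^2-q$. Then
\[
\mathsf E'\ge2q/r-C(1+hr^{-2})(e+q)-\mathsf f^2 .
\]
On $[L_0h,\rho_0]$, with $L_0$ large and $\rho_0$ small, we have $e\le2(\mathsf E+q)$, and hence
\[
\mathsf E'+2C(1+hr^{-2})\mathsf E\ge q/r-\mathsf f^2 .
\]
The integrating factor is bounded above and below. Put $N^2=1+h^{-1}\int_{r<3L_0h}|v|^2$. By \eqref{eq:ell}, $q\lesssim N^2$ at some point of $[L_0h,2L_0h]$, and $e\lesssim1$ at some point of $[\rho_0/2,\rho_0]$. Between these points, integration gives $\mathsf E\le C$ and $\int q\,dr/r\lesssim N^2$. Therefore
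\begin{equation}\label{eq:mor}
\int_\rho^{2\rho}(e+q)\,dr\lesssim N^2\rho\qquad(2L_0h\le\rho\le\rho_0/4).
\end{equation}

Now fix a smooth $Y$ on $\mathbb S^2$, and let $y=\ip{U,Y}$ and $\mathsf E_Y=|hy'|^2+(1-2hZ_p/r)|y|^2$. Since $|\ip{\mathsf L_rU,Y}|\le C_Y\|U\|$,
\[
|\mathsf E_Y'|\le C_Y(1+hr^{-2})(e+q)+\mathsf f^2.
\]
For fixed $\rho$, \eqref{eq:L1} provides points of $[\rho,2\rho]$ at which $\mathsf E_Y\to0$. Integrate from there using \eqref{eq:mor}, and then let $\rho\to0$. The result is
\begin{equation}\label{eq:far}
\limsup_{h\to0}N^{-2}|y(Lh)|^2\le C_Y/L\qquad(L\ge2L_0).
\end{equation}
The functions $N^{-1}hv(\exp_p hx)$ are bounded in $L^2_{\rm loc}(\R^3)$ by \eqref{eq:mor}. They are precompact in $C^\infty(\R^3\setminus0)$ by \eqref{eq:ell}, and in $L^2_{\rm loc}(\R^3)$ by \eqref{eq:hardy} applied to $\theta(r/h)v$. A limit $\tilde v$ solves $(H^p-1)\tilde v=0$ off the origin. By \eqref{eq:far}, every partial wave of $r\tilde v$ tends to zero at infinity. No nonzero solution of the radial equations does so, and hence $\tilde v=0$. It follows that $N\to1$, and \eqref{eq:pole} is proved.

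\emph{Step 3: through the poles.} By \eqref{eq:pole}, $\mathsf m$ has no mass over $\cP$. Splitting the integral at $r_p=Lh$ also gives $\int_{r_p>h/2}hr_p^{-2}|v|^2\to0$. Consider \eqref{eq:comm} for arbitrary $B$. On $r_p\ge h$, the coefficients of $h^{m-1}[V,B]$, as a polynomial in $hD$, are $O(hr_p^{-2})$. So $V$ contributes $o(1)$, by \eqref{eq:ell}. The part of $f'$ produced by the cutoffs has norm $o(h^{1/2})$ and is supported in $r_p\le2h$, where $Bv'$ and $B^*v'$ also have norm $o(h^{1/2})$. Thus \eqref{eq:inv} holds for all $b$. A finite measure invariant under a nontrapping flow is zero, which finishes the proof.
\end{proof}

From now on we assume \eqref{N}. The corresponding statement at bounded frequencies is automatic.

\begin{lemma}\label{lem:noncon}
For all $R,\eta>0$ there are $c,M>0$ such that, for $\lambda\in I$,
\[
\big\|\one_{B_{R\ell}}\one(|\Omega-\lambda|\le4\kappa)\big\|\le\eta,\qquad
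\ell=\max(1,|\lambda|^{-1}),\quad\kappa=c\min(|\lambda|,|\lambda|^{-M}).
\]
\end{lemma}

\begin{proof}
By \eqref{N}, we need only consider a bounded sequence of $\lambda>0$ and unit vectors $v$ with $\|(H-\lambda^m)v\|=o(\lambda^m)$, and show that $\|v\|_{L^2(B_{R\ell})}\to0$. If $\lambda$ has a positive limit, this follows from local compactness and Lemma~\ref{lem:rellich}.

Suppose that $\lambda\to0$. A weak limit of $U_\ell v$ is an $L^2$ solution of $(H_\infty-1)w=0$ off the origin, so it vanishes by Lemma~\ref{lem:rellich}. Hence $U_\ell v\to0$ in $H^{m-1}_{\rm loc}(\R^3\setminus0)$. We can therefore choose $\rho\to\infty$, with $\rho/\ell\to0$ slowly, so that $v'=\theta_\rho v$ satisfies
\[
\|v-v'\|_{L^2(B_{R\ell})}\to0,\qquad\|\ell^mHv'-v'\|\to0.
\]
Take $s\in(0,m)\setminus\Sigma$. Lemma~\ref{lem:stat}(a) gives $\phi\in\cN_s$ with
\[
\|v'-\phi\|_{L^2(B_{2\rho})}\lesssim\rho^s\|Hv'\|_{s-m}\lesssim(\rho/\ell)^m\to0.
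\]
Since $v'$ is supported in $B_{2\rho}$, we conclude that $0=\ip{\ell^mHv',\phi}=\|v'\|^2+o(1)$.
\end{proof}

We shall use the following fact about a self-adjoint $A$ and a bounded $K$ with bounded iterated commutators $\ad_A^nK$:
\begin{equation}\label{eq:disj}
\|\one_{S}(A)K\one_{S'}(A)\|\le C_n\operatorname{dist}(S,S')^{-n}\|\ad_A^nK\|\qquad(n\ge2).
\end{equation}
To see this, average $e^{i\tau A}(\ad_A^nK)e^{-i\tau A}$ against the Fourier transform of a smooth function equal to $x^{-n}$ for $|x|\ge\operatorname{dist}(S,S')$.

\begin{proposition}\label{prop:vel}
Given $\gamma<1$, there are $c,M$ such that, with $\kappa$ as above and for all $N$,
\[
\Big\|\one_{\{|x|\le\gamma|t|\}}\,e^{-it\Omega}\chi\Big(\frac{\Omega-\lambda}\kappa\Big)\ip{\kappa x}^{-N}\Big\|\le C_N\ip{\kappa t}^{-N}.
\]
The estimate is uniform in $\lambda\in I$ and for $\chi$ in bounded subsets of $C_c^\infty([-1,1])$.
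\end{proposition}

\begin{proof}
Take $\lambda>0$. If $\lambda<1$, replace $H$ by $H_{1/\lambda}$. These operators obey uniform coefficient bounds on $r\ge3/4$, so we may assume $\lambda\ge1$. We treat $T=\kappa t\gg1$; for negative times, reverse the signs of $A$ and $B$ below. Fix $\eta>0$ with $(1+2\eta)\gamma<1-4\eta$. With $X=(1-\theta)x$, put
\[
A=\frac\kappa{2\lambda}(X\cdot D+D\cdot X),\quad \mathsf x=\kappa|X|,\quad
\Omega'=\frac{\Omega-\lambda}\kappa,\quad H'=\frac{H-\lambda^m}{m\lambda^{m-1}\kappa}.
\]
The groups generated by $A$ and $\mathsf x$ act trivially near $\cP$ and preserve $\cD$. By ellipticity on $r\ge1$, all $\ad_A^nH'$ and $\ad_{\mathsf x}^nH'$ are uniformly $H'$-bounded. By the Helffer--Sj\"ostrand formula, $C_c^\infty$ functions of $H'$ have uniformly bounded iterated commutators with $A$ and with $\mathsf x$. The same holds for functions of $\Omega'$ supported in $[-4,4]$, since $H'=\Omega'+(m-1)\kappa\Omega'^2/(2\lambda)$.

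Let $\chi_1=\chi_1(\Omega')$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $B$ be a real smooth function of $\Omega'$, supported in $[-4,4]$ and equal to $\Omega'$ on $[-3,3]$. Homogeneity of $H_\infty$ gives $i[H',A]=\lambda^{-m}(H+K)$, with $\|\ip x^\delta Kw\|\lesssim\|Hw\|+\|w\|$. By Lemma~\ref{lem:noncon}, we can choose $c$ and $M$ so that
\begin{equation}\label{eq:mourre}
\chi_1\,i[B,A]\,\chi_1\ge(1-\eta)\chi_1^2 .
\end{equation}

Next we show that, for $b>0$ and $b'>(1+\eta)b$,
\begin{equation}\label{eq:loc}
\one(|A|\ge b'T)Q_0=O(T^{-\infty}),\qquad Q_0=\chi(\Omega')\one(\mathsf x\le bT).
\end{equation}
The argument applies equally with $\chi_1$ in place of $\chi$. Choose $b_1>b$ and $(1+\eta)b_1<b_2<b_3<b'$. Let $Q=\vartheta(\mathsf x/T)\chi_2(\Omega')$. Here $\vartheta=1$ near $[0,b]$ and vanishes beyond $b_1$, $\chi_2=1$ on $[-2,2]$ and is supported in $[-4,4]$, and all cutoffs take values in $[0,1]$. By \eqref{eq:disj}, $QQ_0=Q_0+O(T^{-\infty})$.

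At infinity $H$ approaches $\alpha\cdot D$ or $-\Delta$. Thus $\|\nabla\chi_2(\Omega')w\|_{L^2(r>R)}\le(1+\eta)\lambda\|w\|$ for $R$ large and $c$ small, which gives $\|AQ\|\le(1+\eta)b_1T+C$. Let $\zeta$ be a smooth cutoff that vanishes on $[-b_2,b_2]$ and equals $1$ outside $[-b_3,b_3]$. Then $Q_1=\zeta(A/T)Q$ has norm at most a constant less than $1$, and
\[
Q_0=(1-Q_1)^{-1}\big(1-\zeta(A/T)\big)Q_0+O(T^{-\infty}).
\]
The inverse has bounded commutators with $A$, so \eqref{eq:disj} yields \eqref{eq:loc}.

Finally, for $\|f\|=1$ and $0\le\tau\le T$, put
\[
w=e^{-i\tau B}\chi(\Omega')\one(\mathsf x\le\eta T)f,\qquad A_\tau=\frac{A-(1-\eta)\tau}T,\qquad
\mathsf n(b)=\sup_\tau\|\one(A_\tau\le b)w\|^2 .
\]
Given $b<b'\le-2\eta$, choose $\varphi$ equal to $1$ on $(-\infty,b]$ and supported in $(-\infty,b')$, with $\varphi'=-G^2$ and $G\in C_c^\infty$. We have $\partial_\tau\ip{\varphi(A_\tau)w,w}=\ip{\mathsf Dw,w}$, where
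\begin{align*}
\mathsf D&=\chi_1\big(i[B,\varphi(A_\tau)]+\partial_\tau\varphi(A_\tau)\big)\chi_1\\
&=-T^{-1}G(A_\tau)\chi_1\big(i[B,A]-(1-\eta)\big)\chi_1G(A_\tau)+O(T^{-2}).
\end{align*}
By \eqref{eq:mourre}, $\mathsf D\le CT^{-2}$. By \eqref{eq:disj}, multiplying $\mathsf D$ on both sides by $\one(A_\tau\le b')$ changes it by $O(T^{-\infty})$. The initial value is $O(T^{-\infty})$ by \eqref{eq:loc}. Hence $\mathsf n(b)\le CT^{-1}\mathsf n(b')+O(T^{-\infty})$, and iteration gives $\mathsf n(-3\eta)=O(T^{-\infty})$.

At $\tau=T$, then, $w$ is concentrated where $A\ge(1-4\eta)T$. The adjoint of \eqref{eq:loc} for $\chi_1$ shows that $\one(\mathsf x\le\gamma T)w=O(T^{-\infty})$. It remains to note that $\one(\mathsf x>\eta T)\ip{\kappa x}^{-N}=O(T^{-N})$.
\end{proof}

\section{Low frequency asymptotics and proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $F(E)$ be $e^{-iE}$ if $m=1$, and $\cos\sqrt E$ or $\sin\sqrt E/\sqrt E$ if $m=2$. We study
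\[
v(t)=F(t^mH)P_cf,\qquad f\in\mathcal C.
\]
The solution $\psi_c$ has this form, while $u_c$ is the cosine term for $u_0$ plus $t$ times the sine term for $u_1$. Put $\Lambda(R)=R^{-\sigma}$ if $\sigma>0$, and $\Lambda(R)=1/\log(2R)$ if $\sigma=0$.

\subsection{Upper bounds}
A wave of frequency $1/R$ is nearly stationary on $B_R$. The next lemma makes this quantitative.

\begin{lemma}\label{lem:inner}
Let $R\ge1$, let $w$ have compact spectral support in $I$, and suppose that $w_j=(R^mH)^jw$ satisfies $\|w_j\|_{L^2(B_{3R})}\le C_j$ for all $j\in\mathbb Z$. Then $\|\theta_Rw\|_s\lesssim R^{-s}$ for every $s<\sigma$. Moreover $\theta_Rw=\phi+w'$ with $\phi\in\cV$ and
\[
\|w'\|_{\sigma'}\lesssim R^{-\sigma'},\qquad|\phi|\lesssim\Lambda(R),\qquad
|\phi(x)|\lesssim\Lambda(R)r^{\sigma-3/2}\ip{r/R}\quad(r\ge1).
\]
Each implied constant is bounded by a fixed multiple of finitely many $C_j$.
\end{lemma}

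\begin{proof}
We may take $R$ large. If a stationary state $\phi'$ has order at most $b\le0$, then
\begin{equation}\label{eq:pair}
|\ip{\theta_Rw,\phi'}|=R^m|\ip{w_{-1},[H,\theta_R]\phi'}|\lesssim R^b|\phi'| .
\end{equation}
The first claim is trivial for $s\le0$. Let $s\in(0,\sigma)\setminus\Sigma$ or $s=\sigma'$, and suppose that the claim is known at $s-m$. Apply it to $w_1$, and estimate $[H,\theta_R]w$ by ellipticity. This gives $\|H\theta_Rw\|_{s-m}\lesssim R^{-s}$. By Lemma~\ref{lem:stat}(a),
\[
\theta_Rw=\phi_0+\phi+w',\qquad\|w'\|_s\lesssim R^{-s},
\]
with $\phi_0\in\cN_{-s}$, and $\phi\in\cN_s$ orthogonal to $\cN_{-s}$. Pairing with $\phi_0$ and using \eqref{eq:pair} gives $|\phi_0|\lesssim R^{-s}$, so $\phi_0$ can be absorbed in $w'$. If $s<\sigma$, then $\cN_s=\cN_{-s}$ and $\phi=0$. The first claim follows by induction, since it passes from any weight to all smaller ones.

For $s=\sigma'$ we have $\phi\in\cV$. If $\sigma=0$, pairing with $\theta_{2R}\phi$ gives $|\phi|^2\log R\lesssim|\phi|$. If $\sigma>0$, write $\phi=\phi_++\phi_-$. On $2R<r<3R$ we have $\phi=-w'$, so Lemma~\ref{lem:stat}(d) gives
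\[
|\phi_+|\lesssim[\phi_+^\infty]_R\lesssim R^{-\sigma}+R^{-2\sigma}|\phi_-| .
\]
Pairing with $\theta_{2R}\phi_-$ gives $|\phi_-|\lesssim R^{-\sigma}+|\phi_+|$. Thus $[\phi_+^\infty]_R+|\phi|\lesssim R^{-\sigma}$. The pointwise bound follows from Lemma~\ref{lem:stat}(d) for $r\le R$, and from $[e]_r\lesssim\ip{\log(r/R)}[e]_R$ for $r\ge R$.
\end{proof}

For $\chi\in C_c^\infty(I)$, the operators $\one_{B_{3R}}\chi(R^mH)\ip{x/R}^N$ are uniformly bounded. This follows from \eqref{eq:disj} and the commutator bounds between $H_R$ and $|X|$ used above. Apply the lemma to $w=\bar\chi(R^mH)\ip{x/R}^Nb$ and take the supremum over $\|b\|=1$. For $f\in L^2(B_R)$ we obtain
\begin{equation}\label{eq:dual}
\|\ip{x/R}^N\chi(R^mH)f\|\lesssim\Lambda(R)\sup_{\phi\in\cV,\,|\phi|=1}|\ip{f,\phi}|+R^{-\sigma'}\|f\|_{-\sigma'} .
\end{equation}

Choose $\chi$ with $\sum_{R\in2^{\mathbb Z}}\chi(R^mE)=1$ on $I$, and put $v_R=\chi(R^mH)v(t)$. The sum over $R<1$ is $O(t^{-\infty})$ in $L^2(B_{\gamma t})$, as are its images under powers of $H$. Indeed, split it into the windows of Proposition~\ref{prop:vel}. There are polynomially many in each unit interval, and writing $f=H^{-j}H^jf$ on each window gains any power of $\lambda$.

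For $R\ge1$, boundedly many windows of width comparable to $1/R$ suffice. Proposition~\ref{prop:vel} and \eqref{eq:dual} give
\begin{equation}\label{eq:piece}
\|(R^mH)^jv_R\|_{L^2(B_{3R}\cup B_{\gamma t})}\lesssim\Lambda(R)\ip{t/R}^{-N}\qquad(j\in\mathbb Z).
\end{equation}
When $\gamma t\le3R$, this uses only \eqref{eq:dual} and the boundedness of $F$. Apply Lemma~\ref{lem:inner} to each $v_R$, estimate $(1-\theta_R)v_R$ directly by \eqref{eq:piece}, and sum over $R$. We obtain
\begin{equation}\label{eq:split}
v(t)=\phi_t+v',\qquad\phi_t\in\cV,\qquad |\phi_t|+\sup_{1\le r\le t}r^{3/2-\sigma}|\phi_t(x)|\lesssim\Lambda(t)t^{-\sigma},
\end{equation}
together with
\begin{equation}\label{eq:remL2}
\|\one_{B_{\gamma t}}H^jv'\|_{\sigma'-jm}\lesssim\Lambda(t)t^{-\sigma'}\qquad(j\ge0).
\end{equation}
For $j\ge1$ we used $H^jv'=H^jv$ and the first claim of the lemma. As $\gamma<1$ is arbitrary, elliptic estimates on balls of radius comparable to $\ip x$ give, in the region of the theorem,
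\begin{equation}\label{eq:rem}
|\partial^\beta v'(x)|\lesssim\Lambda(t)t^{-\sigma}\ip x^{\sigma-3/2-|\beta|}\big(\ip x/t\big)^{\sigma'-\sigma}.
\end{equation}
This proves part (i).

\subsection{The leading term}
Let $\sigma>0$. Define $\Pi_+f\in\cV_+$ by $((\Pi_+f)^\infty,\phi^\infty)=\ip{f,\phi}$ for all $\phi\in\cV_+$. Let $\Pi_-$ be the orthogonal projection onto $\cV_-$. For $\phi\in\cV_-$, define $\phi^\sharp\in\cL_{m+\sigma}$ by $(\phi^\sharp,e)=\mathsf w(\phi^\infty,e)$; the map $\phi\mapsto\phi^\sharp$ is injective. Put
\[
T(E)f=(\Pi_+f)^\infty+E^{-1}(\Pi_-f)^\sharp\in\cL .
\]

\begin{proposition}\label{prop:comp}
For compactly supported $f\in L^2$ and $\chi\in C_c^\infty(I)$,
\[
\Big\|\chi(R^mH)f-\int\chi(R^mE)\Phi_E\varrho(E)T(E)f\,dE\Big\|\lesssim R^{-\sigma-\eps}\qquad(R\ge1).
\]
For $\chi$ supported in a fixed compact set, the constant is bounded by a fixed $C^n$ norm of $\chi$.
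\end{proposition}

\begin{proof}
We replace $f$ by sources at an intermediate scale $1\ll\rho\ll R$. Choose $b_+=(\theta_{2\rho}-\theta_\rho)e$, with $e\in L_\sigma$, so that $\ip{b_+,\phi^\infty}=\ip{f,\phi}$ for $\phi\in\cV_+$. By Lemma~\ref{lem:stat}(d), $\|b_+\|\lesssim\rho^{-\sigma}$. Put $b_-=[H_\infty,\theta_\rho](\Pi_-f)^\infty$. Then
\[
\|b_-\|\lesssim\rho^{-\sigma-m},\qquad\|H\theta_\rho\Pi_-f-b_-\|\lesssim\rho^{-\sigma-m-\eps}.
\]
The function $f'=f-b_+-\theta_\rho\Pi_-f$ has pairings $O(\rho^{-\eps})$ with $\cV$, and $\|f'\|_{-\sigma'}\lesssim\rho^{\sigma'-\sigma}$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:replace}
\big\|\chi(R^mH)(f-b_+-H^{-1}b_-)\big\|\lesssim R^{-\sigma}\big(\rho^{-\eps}(R/\rho)^C+(\rho/R)^{\sigma'-\sigma}\big).
\end{equation}

We next compare the resolvents at scale $\rho$. Let $b$ be a unit vector supported in $1\le r\le4$ and in a fixed finite set of channels. For nonreal $|z|\le1$, put $W=(\rho^mU_\rho H_\cL U_\rho^{-1}-z)^{-1}b$. On $B_1$ we have $W=\Phi_ze$, with $e\in U_\rho\cL$ and $|e|\lesssim|\Im z|^{-1}$. Let $e'$ be the part of $e$ of orders at most $m$. By Lemma~\ref{lem:stat}(b), there is a stationary state $\phi$ of $H_\rho$ with $\phi-e'=O(\rho^{-\eps}|e|)$, both in $L^2(B_2)$ and in $C^m(1\le r\le2)$. The remainder $W'=W-\theta e'$ is $|\Im z|^{-1}\cO(r^{m+\eps-3/2})$ near $0$, and is $O(|\Im z|^{-1})$ in $H^m$. Define
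\[
\tilde W=\theta\phi+(1-\theta_{\rho^{-1/2}})W'\in\operatorname{Dom}H_\rho .
\]
On $r\ge\rho^{-1/2}$ we have $H_\rho-H_\infty=\sum_{|\beta|\le m}O(\rho^{-\delta/2}r^{|\beta|-m})\partial^\beta$. Hence
\[
\|\tilde W-W\|+\|(H_\rho-z)\tilde W-b\|\lesssim\rho^{-\eps}|\Im z|^{-1},
\]
and so $\|(H_\rho-z)^{-1}b-W\|\lesssim\rho^{-\eps}|\Im z|^{-2}$. By the Helffer--Sj\"ostrand formula, we may replace $H$ by $H_\cL$ in the terms of \eqref{eq:replace} containing $b_\pm$, at the cost of $R^{-\sigma}\rho^{-\eps}(R/\rho)^C$.

Finally, for $|E|\simeq R^{-m}$,
\[
\Phi_E^*b_+=(\Pi_+f)^\infty+O\big((\rho/R)^m\log\rho\big),\qquad \Phi_E^*b_-=(\Pi_-f)^\sharp+O\big((\rho/R)^m\big),
\]
in $\cL_\sigma$ and $\cL_{m+\sigma}$, respectively. Use Lemma~\ref{lem:model}, and take $\rho=R^{1-\eps'}$ with $\eps'$ small.
\end{proof}

Apply the proposition with the cutoff $F((t/R)^mE)\chi(E)$, whose $C^n$ norm is $O(\ip{t/R}^n)$. Sum over $R\ge t^{1-\eps'}$, with $\eps'$ small. The remaining pieces of $v$ are $O(t^{-\infty})$ on $B_{\gamma t}$, by \eqref{eq:piece}. So are the remaining pieces of the model integral, by the last two assertions of Lemma~\ref{lem:model} and integration by parts. Hence
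\begin{equation}\label{eq:cone}
\|v(t)-v_\infty(t)\|_{L^2(B_{\gamma t})}\lesssim t^{-\sigma-\eps},\qquad v_\infty(t)=\int_IF(t^mE)\Phi_E\varrho(E)T(E)f\,dE .
\end{equation}
Here and below, integrals over $I$ are oscillatory.

For a test function $f'$, write $\ip{v_R,f'}=\ip{v_R,\tilde\chi(R^mH)f'}$, where $\tilde\chi=1$ on the support of $\chi$. Apply the proposition to both factors. Plancherel's formula and the same summation give
\[
\ip{v(t),f'}=\int_IF(t^mE)\big(\varrho(E)T(E)f,T(E)f'\big)dE+O(t^{-2\sigma-\eps}).
\]
As $\cV$ is finite dimensional, this and \eqref{eq:remL2} determine $\phi_t$:
\begin{equation}\label{eq:local}
\phi_t=K_+(t)\Pi_+f+K_-(t)Q_-\Pi_-f+O(t^{-2\sigma-\eps}).
\end{equation}
Here $Q_-$ is the positive definite operator on $\cV_-$ with $\ip{Q_-\phi,\phi'}=(\phi^\sharp,\phi'^\sharp)$, and
\[
K_+(t)=\int_IF(t^mE)\varrho(E)|_{\cL_\sigma}\,dE,\qquad K_-(t)=\int_IF(t^mE)E^{-2}\varrho(E)|_{\cL_{m+\sigma}}\,dE .
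\]
The second of these is a scalar, by Appendix~\ref{app:model}.

At a regular threshold, $\cV_-=0$ and $\Pi_+=\Pi$. The cosine term of $u_c$ belongs to the error, by (i). For the other two choices of $F$, formulas \eqref{eq:profW} and \eqref{eq:profD} give $v_\infty=\mathsf W(t,x)(\Pi f)^\infty$. Here $\mathsf W$ is the factor in part (ii), divided by $t$ if $m=2$, and $\mathsf W(t,0)=K_+(t)$. By \eqref{eq:rem} and \eqref{eq:local},
\[
|v-\mathsf W\,\Pi f|\lesssim t^{-2\sigma}\ip x^{\sigma-3/2}\big(t^{-\eps}+(\ip x/t)^{\sigma'-\sigma}\big).
\]
This proves (ii) for $r\le t^{1-\eps_1}$, for any $\eps_1>0$. On $\frac12t^{1-\eps_1}\le r\le\gamma t$, the difference has $L^2$ norm $O(t^{-\sigma-\eps})$ by \eqref{eq:cone}, and its gradient is $O(t^{-\sigma-5/2+C\eps_1})$. Average over balls of radius $t^{1-\eps_2}$, where $\eps_1\ll\eps_2\ll\eps$. This bounds the difference by $t^{-\sigma-3/2-\eps_2/2}$ and completes the proof of (ii).

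Now let $\sigma=0$ and $\phi\in\cV$. With $F_1(E)=(F(E)-1)/E$,
\[
\ip{v(t)-P_cf,\theta_{t/4}\phi}=\ip{F_1(t^mH)P_cf,\,t^m[H,\theta_{t/4}]\phi}\to0,
\]
because the first factor tends to zero by the spectral theorem and the second is bounded. The function $f-P_cf$ is a finite sum of eigenfunctions; for $m=2$ the negative spectrum is finite by Hardy's inequality. The zero modes lie in $\cN_{-\sigma'}\perp\phi$. The others pair with $\theta_{t/4}\phi$ to $O(t^{-m})$. Thus $\ip{v(t),\theta_{t/4}\phi}\to\ip{f,\phi}$. By \eqref{eq:split} and \eqref{eq:remL2}, the left side is $(\log t)\ip{\phi_t^\infty,\phi^\infty}_{L^2(\mathbb S^2)}+o(1)$. Therefore
\begin{equation}\label{eq:log}
(\log t)\,\phi_t\to\sum_j\ip{f,\phi_j}\phi_j,
\end{equation}
where $\phi_j$ is a basis of $\cV$ whose leading terms are orthonormal on $\mathbb S^2$.

\subsection{Sharpness}
Assume that $Z\ne0,\pm1$, or that $m=2$, $F=\sin\sqrt E/\sqrt E$ and $\sigma\notin\frac12+\mathbb Z$. Then the constants \eqref{eq:const} with $\mu=\sigma\pm m/2$ are nonzero when $\sigma>0$. The maps $\Pi_\pm$ take test functions onto $\cV_\pm$.

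Suppose that $\cV_+\ne0$. If $\sigma\ne m/2$, then $K_+$ is a nonzero multiple of $t^{-2\sigma}$, by \eqref{eq:profW} and \eqref{eq:profD}. If $\sigma=m/2$, then $m=1$ and $|Z|>1$, and Lemma~\ref{lem:super} applies. In either case, for $f$ outside a proper subspace, the $\cV_+$ component of $t^{2\sigma}\phi_t$ does not tend to zero. With \eqref{eq:rem}, this gives sharpness on compact sets. By Lemma~\ref{lem:stat}(d), $\phi_t$ also saturates the bound on $r=\gamma t$ along a sequence of times, while $v'$ is smaller there by a factor $C\gamma^{\sigma'-\sigma}$. The case $\sigma=0$ follows in the same way from \eqref{eq:log}.

Suppose that $\sigma>0$, $\cV_+=0$ and $\Pi_-f\ne0$. The integrals $\int_I t^{m-1}F(t^mE)E^{-j}\varrho(E)|_{\cL_{m+\sigma}}dE$, $j=1,2$, are homogeneous in $t$. They are nonzero, because differentiating $mj$ times gives a multiple of the nonzero integral with $j=0$. The case $j=2$ gives sharpness on compact sets. The case $j=1$ shows that $v_\infty=t^{-\sigma-3/2}\Psi(x/t)$, where the leading term of $\Psi$ at $0$ is a nonzero multiple of $(\Pi_-f)^\sharp$. By \eqref{eq:cone} and the gradient bounds, $v-v_\infty=o(t^{-\sigma-3/2})$ on $r=\gamma t$. This gives sharpness there for small $\gamma$.

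The assertion for $Z=\pm1$ follows from \eqref{eq:rem}, \eqref{eq:local} and Lemma~\ref{lem:super}. The proof of Theorem~\ref{thm:main} is complete.

\subsection{The three obstructions}\label{sec:obstr}

\emph{Trapping.} If $\sigma>0$, then \eqref{eq:split} and \eqref{eq:remL2} give decay in $L^2_{\rm loc}$ at a power rate. Conversely, let $F$ be $e^{-iE}$ or $\cos\sqrt E$, and suppose that $v(t)=O(t^{-a})$ in $L^2_{\rm loc}$ for all $f\in\mathcal C$, with $0<a<1$. By uniform boundedness, there is $n$ such that
\[
|\ip{v(t),f}|\lesssim|t|^{-a}\|f\|\sum_{j\le n}\|H^jf\|
\]
for $f\in\mathcal C$ supported in $B_{2R}$. Take $f=\theta_Rw$, where $w$ is a unit vector with spectral support in $|\Omega-\lambda|\le\kappa\le1$ and $|\lambda|\ge2$. Majorizing the window by a Fej\'er kernel gives
\[
\ip{\theta_Rw,w}^2\le\|\one(|\Omega-\lambda|\le\kappa)f\|^2\lesssim\kappa\int_{|t|\le1/\kappa}|\ip{v(t),f}|\,dt\lesssim\kappa^a|\lambda|^{mn}.
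\]
This implies \eqref{N}.

\emph{Zero energy states.} Let $\nu>0$, and add $\tau\zeta(r)$ to $H_\infty$, where $0\le\zeta\in C_c^\infty((1,2))$ is nonzero. Consider the admissible zero energy solution in the first channel. Its Pr\"ufer angle at $r=2$ is continuous in $\tau$ and unbounded as $\tau\to-\infty$. So there is a first $\tau<0$ at which this solution has order $m/2-\nu$. Then $\sigma=|m/2-\nu|$. For $m=1$ no other order can be closer to zero. For $m=2$ we still have $H\ge0$, and the higher channels, whose potentials are strictly larger, have no decaying state. By (iii), a smooth compactly supported perturbation thus changes both decay rates whenever $0<|Z|<1$, respectively $2\nu$ is not odd.

\emph{Odd values of $2\nu$.} Let $m=2$ and let $2\nu$ be an odd integer. The exact model then decays locally like $t^{-1-2\nu_2}$ \cite{BGM}. We show that, for every small $\delta$, a smooth perturbation $\cO(r^{-2-\delta})$ with regular threshold can prevent decay at the rate $t^{-1-2\nu-2\delta}$.

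Let $b=(1-\theta)r^{-\delta}$, $\phi=r^{\nu-1/2}e^b$ and $H=-\Delta+\Delta\phi/\phi$. The threshold is regular, because a state $\phi'$ of order less than $1$ would satisfy $\int\phi^2|\nabla(\phi'/\phi)|^2=0$. The radial eigenfunctions are $\phi(r)z(\lambda r)$, where $z(0)=1$ and
\[
z''+\Big(\frac{2\nu+1}s+2\beta\Big)z'+z=0,\qquad\beta(s)=\lambda^{-1}b'(s/\lambda).
\]
As $\lambda\to0$, we have $\lambda^{-\delta}\beta\to-\delta s^{-1-\delta}$, dominated by $Cs^{-1-\delta}$. The equation in divergence form, with weight $s^{2\nu+1}e^{2b(s/\lambda)}$, gives $|z'|\lesssim\min(s,s^{-\nu-1/2})$ and $z'\to-cs^{-\nu}J_{\nu+1}$, where $c=2^\nu\Gamma(1+\nu)$. By variation of constants,
\[
z=cs^{-\nu}(AJ_\nu+BY_\nu),\qquad c\,(A,B)'=\pi\beta s^{\nu+1}z'\,(Y_\nu,-J_\nu),
\]
with $(A,B)=(1,0)$ at $s=0$. Dominated convergence gives
\[
(A^2+B^2)(\infty)=1+2\lambda^\delta\,\pi\delta\int_0^\infty s^{-\delta}J_{\nu+1}Y_\nu\,ds+o(\lambda^\delta).
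\]
At infinity, $J_{\nu+1}Y_\nu$ equals $1/(\pi s)$ plus oscillating and integrable terms. So $\pi\delta$ times the integral tends to $1$ as $\delta\to0$. The spectral density is proportional to $\lambda^{2\nu+1}/(A^2+B^2)(\infty)$. For $u_0=0$ and radial $u_1$ with $\ip{u_1,\phi}\ne0$, it follows that
\[
\ip{u(t),u_1}=\int_0^\infty\sin(t\lambda)\,n(\lambda)\,d\lambda,\qquad n(\lambda)=\lambda^{2\nu}\big(n_0+n_1\lambda^\delta+o(\lambda^\delta)\big),\quad n_1\ne0 .
\]
If the left side were $O(t^{-1-2\nu-2\delta})$, then $n$ would lie in the H\"older class $C^{2\nu,3\delta/2}$, which it does not.

\appendix

\section{Spectral density calculation}\label{app:model}

We prove Lemma~\ref{lem:model} and evaluate the model integrals. By Lemma~\ref{lem:stat}(c), $H_\cL$ is an orthogonal sum of radial systems, one for each $\cL_a$. If $\mu=a-m/2\ne0$, the system consists of copies of a single operator, and $\varrho$ is a scalar $\varrho_\mu$. The spectral theory of these single operators is known; see \cite{CSZ,MM} for the Dirac case.

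For $m=2$, the Hankel transform of order $\mu>-1$ gives \eqref{eq:spec}, with
\[
\Phi_Ee=\sum_{n\ge0}\frac{(-Er^2/4)^n}{n!\,(1+\mu)_n}\,e,\qquad\varrho_\mu(E)=\frac{(E/4)^\mu}{2\Gamma(1+\mu)^2}.
\]
The series is an entire function of $r\sqrt E$ of exponential type one, and it is polynomially bounded on the real axis. The last assertion of Lemma~\ref{lem:model} follows from the Paley--Wiener theorem. It allows us, for $r<t$, to replace $E$ by $-\partial_t^2$ in the series. The integral of $E^{-1/2}\sin(t\sqrt E)\varrho_\mu$ is $c_\mu t^{-1-2\mu}$, so the binomial series gives
\begin{equation}\label{eq:profW}
\int_0^\infty\frac{\sin t\sqrt E}{\sqrt E}\,\varrho_\mu(E)\Phi_Ee\,dE=c_\mu(t^2-r^2)^{-1/2-\mu}e .
\end{equation}

For $m=1$, channel $k$ consists of $4k$ copies of
\[
\begin{pmatrix}-i\partial_r+Z/r&k/r\\k/r&i\partial_r+Z/r\end{pmatrix},
\]
acting on the components $y=(y_+,y_-)$ of $r\psi$; see \cite[Section 4.6]{Thaller}. In this basis $\alpha\cdot x/r=\operatorname{diag}(1,-1)$. At real energies the flux $|y_+|^2-|y_-|^2$ is constant. For $E\ne0$, the components $y_\pm$ are asymptotic at infinity to multiples of $r^{\mp iZ}e^{\pm iEr}$. The coefficients, called the outgoing and incoming amplitudes, determine the solution. In terms of Kummer's function, the Frobenius solutions are
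\[
y_\mu=\frac{r^\mu e^{iEr}}{\sqrt2}\Big(M(\mu+iZ,1+2\mu,-2iEr),\ \frac{i(\mu+iZ)}kM(1+\mu+iZ,1+2\mu,-2iEr)\Big),
\]
and also $\partial_\mu y_\mu|_{\mu=0}$ if $k=|Z|$. The Paley--Wiener theorem applies as before. By \cite[13.7.2]{DLMF}, the incoming amplitude of $y_\mu$ is
\begin{equation}\label{eq:amp}
\frac{i\,\Gamma(1+2\mu)}{\sqrt2\,k\,\Gamma(\mu+iZ)}(-2iE)^{iZ-\mu}.
\end{equation}

Let $\cA e$ be the incoming amplitude of $\Phi_Ee$, for $e\in\cL_a$. These solutions have zero total flux, so $\cA$ is invertible, as is the corresponding outgoing map. The resolvent therefore has continuous boundary values on $I$. The function $y=(H_\cL-E+i0)^{-1}b$ is purely incoming, say with amplitude $\beta$. Green's formula gives $\Phi_E^*b=i\cA^*\beta$ and $2\Im\ip{b,y}=|\beta|^2$. Stone's formula now yields \eqref{eq:spec}, with $\varrho=(2\pi\cA^*\cA)^{-1}$. For real $\mu\ne0$, \eqref{eq:amp} gives
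\[
\varrho_\mu(E)=\frac{|\Gamma(1+\mu+iZ)|^2}{\pi\,\Gamma(1+2\mu)^2}\,|2E|^{2\mu}e^{-\pi Z\operatorname{sgn}E}.
\]
By the reflection formula, $\int e^{-itE}\varrho_\mu\,dE=C_\mu t^{-1-2\mu}$ for $t>0$. Replace $E$ by $i\partial_t$ in $y_\mu$, and use $M(a,b,2r\partial_t)t^{-b}=t^{a-b}(t+2r)^{-a}$. For small $r/t$, and then for all $r<t$ by analyticity, we get
\begin{equation}\label{eq:profD}
\int e^{-itE}\varrho_\mu(E)\Phi_Ee\,dE=C_\mu\Big(\frac{t-r}{t+r}\Big)^{iZ}\frac{t+\alpha\cdot x}{(t^2-r^2)^{1+\mu}}\,e .
\end{equation}

It remains to treat $\cL_{1/2}$, which occupies the channels $k\le|Z|$. In each of them choose zero energy solutions $e^{\rm out},e^{\rm in}$ with fluxes $1,-1$ and zero mixed flux. For $k<|Z|$, take the two pure powers. Being Lagrangian, $\cL_{1/2}$ has the form $\{e^{\rm in}\xi+e^{\rm out}S\xi\}$ with $S$ unitary. We give it the norm $|\xi|$.

Let $\cA^{\rm in},\cA^{\rm out}$ be the diagonal matrices of incoming amplitudes of $\Phi_Ee^{\rm in},\Phi_Ee^{\rm out}$, and let $\Theta=-\cA^{\rm out}/\cA^{\rm in}$. Conservation of flux gives $|\cA^{\rm in}|^{-2}=1-|\Theta|^2$. Since $\cA=\cA^{\rm in}(1-\Theta S)$,
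\begin{equation}\label{eq:G}
2\pi\varrho=G+G^*-1,\qquad G=(1-\Theta S)^{-1}.
\end{equation}
For $k<|Z|$, \eqref{eq:amp} gives $\Theta_k=b_k(-iE)^{\pm2\nu_k}$ with $b_k\ne0$. As $\nu_k$ is imaginary, $|\Theta_k|$ is a monotone function of $\arg E$ alone. For $k=|Z|$, the solution $e^{\rm out}+\Theta_ke^{\rm in}$ is proportional to $e_1+(\log(-iE)+\text{const})e_0$, in the notation of Lemma~\ref{lem:stat}(d). So $\Theta_k$ is a nonconstant M\"obius function of $\log(-iE)$. The flux of the latter solution is an affine function of $\arg E$ alone, because $e_0$ has zero flux and its mixed flux with $e_1$ is imaginary.

We know that $|\Theta_k|<1$ at $\arg E=0$ and $\pi$. It follows that $\|\Theta\|\le1-c\ip{\log|E|}^{-2}$ on a sector $-c\le\arg E\le\pi+c$. Thus $G$ is holomorphic and logarithmically bounded there. Cauchy's estimates complete the proof of Lemma~\ref{lem:model}.

\begin{lemma}\label{lem:super}
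Let $K(t)=\int e^{-itE}\varrho(E)|_{\cL_{1/2}}dE$. If $|Z|>1$, then $tK(t)$ does not tend to zero as $t\to\infty$. It is quasiperiodic in $\log t$ if also $Z\notin\mathbb Z$, and periodic if $1<|Z|<2$. If $|Z|=1$, then $K$ is diagonal in a fixed basis. Its entries are nonzero multiples of $t^{-1}$ on the elements without a logarithm, and the other entries are asymptotic to nonzero multiples of $t^{-1}(\log t)^{-2}$.
\end{lemma}

\begin{proof}
The Fourier transform of $G$ is supported in $t\ge0$, and that of $G^*-1$ in $t\le0$. So for $t>0$, \eqref{eq:G} gives
\[
tK(t)=\frac1{2\pi}\int e^{-iz}G(z/t)\,dz,
\]
integrated along the boundary of the sector. This proves the periodicity statements.

If $tK(t)\to0$, taking Laplace transforms shows that $y\partial_yG(iy)\to0$ as $y\downarrow0$. Since $G^{-1}$ is bounded, $y\partial_y\Theta(iy)S=G^{-1}(y\partial_yG)G^{-1}\to0$. This is false for $\Theta_1$ when $|Z|>1$.

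If $|Z|=1$, then $\Theta$ is scalar, and we diagonalize $S$. Each entry of $G$ is a nonconstant M\"obius function of $w=\log(-iz)$. It is affine exactly when the corresponding element of $\cL_{1/2}$ is a multiple of $e_0$. The claims follow from $\frac1{2\pi}\int e^{-iz}dz=0$, $\frac1{2\pi}\int e^{-iz}w\,dz=-1$, and the expansion of $(w-w_0-\log t)^{-1}$ in powers of $1/\log t$.
\end{proof}

\section{Absence of embedded eigenvalues}

We need the following Rellich type theorem for systems. The proof follows the method of Froese and Herbst \cite{FH}.

\begin{lemma}\label{lem:rellich}
Let $E\in I$. A solution of $(H-E)v=0$ on $\R^3\setminus\cP$ that is square integrable near infinity vanishes. The same holds for $H_\infty$ on $\R^3\setminus0$.
\end{lemma}

\begin{proof}
Put $\lambda^2=|E|^{2/m}$, and set $Z=0$ if $m=2$. If $m=1$, apply $H+E-2Z/r$ to the equation. In both cases $v\in H^2$ near infinity, and
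\[
|Pv|\lesssim r^{-1-\delta}(|v|+|\nabla v|),\qquad P=\sum D_jg^{jk}D_k+2EZ/r-\lambda^2 .
\]
Let $\varphi(r)=\tau\int_0^rs^{-1/2}(1+\eta s)^{-1}ds$, which is bounded for $\eta>0$. Put $X=\nabla_g(r^2/2)$, $B=\frac12(X\cdot D+D\cdot X)$ and $q=\varphi'/r$. Then
\[
P_\varphi=e^\varphi Pe^{-\varphi}=P-|d\varphi|_g^2+i(qB+Bq).
\]
For $w\in C_c^\infty(r>R)$, with $o(1)\to0$ as $R\to\infty$ uniformly in $\tau$ and $\eta$,
\begin{align*}
2\Im\ip{P_\varphi w,Bw}&=\ip{(i[P,B]+X|d\varphi|_g^2+4BqB-X^2q)w,w}\\
&\ge(2-o(1))\|\nabla w\|^2-(1+o(1))\|\varphi'w\|^2-(2\eta\tau^2+o(1))\|w\|^2,\\
\Re\ip{P_\varphi w,w}&=(1+o(1))\|\nabla w\|^2-(1+o(1))\|\varphi'w\|^2-(\lambda^2+o(1))\|w\|^2 .
\end{align*}
Subtract $3/2$ times the second quantity from the first. For $R$ large and $\eta\tau^2\le\lambda^2/2$, this gives
\[
\|\nabla w\|+\|(1+\varphi')w\|\lesssim\|rP_\varphi w\| .
\]
By approximation, the estimate applies to $w=e^\varphi(1-\theta_R)v$. The term containing $Pv$ can be absorbed for $R$ large, which leaves $\|e^\varphi(1-\theta_R)v\|\le Ce^{\varphi(2R)}$. Let $\eta\to0$ and then $\tau\to\infty$. We find that $v=0$ for $r>2R$. The second order system has scalar elliptic principal part, so unique continuation \cite{Ar} on the connected set $\R^3\setminus\cP$ gives $v=0$.
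\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957).
\bibitem{BBG} D. Baskin, R. Booth and J. Gell-Redman, \emph{Asymptotics of the radiation field for the massless Dirac--Coulomb system}, arXiv:2112.06111.
\bibitem{BGM} D. Baskin, J. Gell-Redman and J. L. Marzuola, \emph{Price's law for the massless Dirac--Coulomb system}, arXiv:2207.06513.
\bibitem{BW} D. Baskin and J. Wunsch, \emph{Diffraction for the Dirac--Coulomb propagator}, arXiv:2011.08890.
\bibitem{BB} J.-M. Bouclet and N. Burq, \emph{Sharp resolvent and time decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, arXiv:1810.01711.
\bibitem{CSZ} F. Cacciafesta, \'E. S\'er\'e and J. Zhang, \emph{Asymptotic estimates for the wave functions of the Dirac--Coulomb operator and applications}, arXiv:2101.07185.
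\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.
\bibitem{Duy} T. Duyckaerts, \emph{Op\'erateur de Schr\"odinger avec potentiel singulier multipolaire}, arXiv:math/0402392.
\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982).
\bibitem{Gajic} D. Gajic, \emph{Late-time asymptotics for geometric wave equations with inverse-square potentials}, arXiv:2203.15838.
\bibitem{Gajic2} D. Gajic, \emph{Charged scalar fields on Reissner--Nordstr\"om spacetimes II: late-time tails and instabilities}, arXiv:2603.28861.
\bibitem{GV} D. Gajic and M. Van de Moortel, \emph{Late-time tails for scale-invariant wave equations with a potential and the near-horizon geometry of null infinity}, arXiv:2401.13047.
\bibitem{GH} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. II}, arXiv:math/0703316.
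\bibitem{HPrice} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, arXiv:2004.01664.
\bibitem{H1} P. Hintz, \emph{Linear waves on asymptotically flat spacetimes. I}, arXiv:2302.14647.
\bibitem{H2} P. Hintz, \emph{(Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications}, arXiv:2606.28008.
\bibitem{HSS} W. Hunziker, I. M. Sigal and A. Soffer, \emph{Minimal escape velocities}, Comm. Partial Differential Equations 24 (1999).
\bibitem{Kato} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959).
\bibitem{LM} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985).
\bibitem{Melrose} R. B. Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A K Peters, 1993.
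\bibitem{MM} S. Morozov and D. M\"uller, \emph{On the virtual levels of positively projected massless Coulomb--Dirac operators}, arXiv:1607.08902.
\bibitem{Nishida} Y. Nishida, \emph{Vacuum polarization of graphene with a supercritical Coulomb impurity: low-energy universality and discrete scale invariance}, arXiv:1405.6299.
\bibitem{SW} E. Skibsted and X. P. Wang, \emph{Two-body threshold spectral analysis, the critical case}, arXiv:1006.2676.
\bibitem{Tataru} D. Tataru, \emph{Local decay of waves on asymptotically flat stationary space-times}, Amer. J. Math. 135 (2013).
\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.
\bibitem{Wang} X. P. Wang, \emph{Asymptotic expansion in time of the Schr\"odinger group on conical manifolds}, Ann. Inst. Fourier 56 (2006).
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

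\end{document}
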